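\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\DC}{{\sf DC}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pathological sets from a transcendence basis}
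\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZF$ that a transcendence basis for $\RR$ yields a Steinhaus set, a partition of $\RR^3$ into unit circles, a Mazurkiewicz set and a Hamel basis. The Cohen--Halpern--L\'evy model has a transcendence basis, and hence all of these sets. A Hamel basis is not enough: there is a model of $\ZF+\DC$ with a Burstin basis and no Steinhaus set.
\end{abstract}

\maketitle

\section{Introduction}

Several well-known objects of Euclidean geometry were found by transfinite recursion. In 1914, Mazurkiewicz \cite{maz} obtained a planar set which meets every line in exactly two points. Sierpi\'nski \cite{sier} showed that the number of points may be prescribed separately for each line. In 1964, Conway and Croft \cite{cc} partitioned $\RR^3$ into circles of radius one. The hardest construction of this kind is due to Jackson and Mauldin \cite{jm}. Solving a problem of Steinhaus from the 1950's, they found a planar set which meets every isometric copy of $\ZZ^2$ in exactly one point. All these proofs start from a well-ordering of $\RR$.

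Whether such a well-ordering is really needed has mostly been studied one object and one model at a time. Miller \cite{miller} built a model with a Mazurkiewicz set in which $\RR$ cannot be well-ordered. The Cohen--Halpern--L\'evy model $H$ was shown in three separate papers to contain a Hamel basis \cite{bswy}, a Mazurkiewicz set \cite{bs}, and a partition of $\RR^3$ into unit circles \cite{fat}. Models of $\ZF+\DC$ without a well-ordering of $\RR$ were obtained for a Hamel basis in \cite{swy}, for a Burstin basis together with Luzin and Sierpi\'nski sets by Brendle, Castiblanco, Schindler, Wu and Yu \cite{bcswy}, for a transcendence basis by Horowitz and Shelah \cite{hs}, and for a partition into unit circles by Fatalini \cite{fat}. Larson and Zapletal \cite{lz} developed a general forcing theory for such problems. Schilhan \cite{sch} has a model in which every projective hypergraph has a maximal independent set. That does not by itself produce partitions or Steinhaus sets, since for these objects a maximal partial solution need not be a solution.

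We show that behind a number of these consistency results there is a theorem of $\ZF$. \emph{If $\RR$ has a transcendence basis over $\QQ$, then there are a Steinhaus set, a partition of $\RR^3$ into unit circles, a Mazurkiewicz set and a Hamel basis} (Theorem \ref{main}). Not even countable choice is used. Thus the models of \cite{hs} and \cite{sch} already contain all these sets. So does $H$, because it has a transcendence basis (Theorem \ref{cohen}). In particular, a Steinhaus set does not yield a well-ordering of $\RR$, even under $\DC$. The hypothesis cannot be weakened to the existence of a Hamel basis, or of a Burstin basis (Theorem \ref{nosteinhaus}).

Two different arguments are involved. Mazurkiewicz sets and partitions come from a general theorem on incidence problems (Theorem \ref{incidence}), which needs only a countable chain of subfields exhausting $\RR$. For Mazurkiewicz sets alone, the idea of adding a whole layer of points at once is due to Chad, Knight and Suabedissen \cite{cks}, who put each layer on a circle; see also \cite{miller,schmerl,bs}. We regard that special case as implicit in those papers. What makes the general case work is to replace the circle by a polynomial map with generic coefficients.

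For Steinhaus sets we follow the plan of \cite{jm}, with the finite subsets of the basis in place of a tree of elementary submodels. The proof in \cite{jm} rests on a long number-theoretic extension lemma and on a theorem about four-bar linkages. We give a short proof of the first (Lemma \ref{extend}) and a short substitute for the second (Lemma \ref{linkage}). Hence the paper also contains a complete proof of the Jackson--Mauldin theorem.

We do not decide whether $\ZF$ alone proves that there is a Mazurkiewicz set or a partition of $\RR^3$ into unit circles, or whether these can be Borel.

\section{Basic definitions and results}

Until Section \ref{models} we work in $\ZF$.

\subsection{Pathological sets}

We identify $\RR^2$ with $\CC$. A \emph{lattice} is an isometric copy of $\ZZ^2$, that is, a set $u\ZZ[i]+v$ with $u,v\in\CC$ and $|u|=1$.

\begin{definition}
\begin{enumerate}[label=(\roman*)]
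\item A \emph{transcendence basis} is a maximal algebraically independent subset of $\RR$ over $\QQ$.
\item A \emph{Hamel basis} is a basis of the $\QQ$-vector space $\RR$. It is a \emph{Burstin basis} if it meets every perfect set.
\item A \emph{Mazurkiewicz set} is a subset of $\RR^2$ with exactly two points on every line.
\item A \emph{Steinhaus set} is a subset of $\RR^2$ with exactly one point in every lattice.
\item A set $S\subseteq\CC$ is a \emph{partial Steinhaus set} if $|z-w|^2\notin\ZZ$ for all distinct $z,w\in S$.
\end{enumerate}
\end{definition}

A partial Steinhaus set has at most one point in each lattice.

For a set or tuple $A$ of reals, $\acl(A)$ is the field of reals algebraic over $\QQ(A)$. If $A$ is finite, then $\acl(A)$ has a \emph{canonical enumeration} in type $\w$: list $A$ in increasing order, run through the nonzero polynomials over $\ZZ[A]$, and list the real roots of each in increasing order. This is what replaces choice below. The usual facts on algebraic independence concern finitely many elements at a time and hold in $\ZF$.

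A tuple $t\in\RR^d$ is \emph{generic over} $A$ if its coordinates are algebraically independent over $\QQ(A)$.

\begin{remark}\label{semi}
If a semialgebraic set $Z\subseteq\RR^d$ is defined over $\QQ(A)$ and contains a tuple $t$ generic over $A$, then $Z$ contains a neighbourhood of $t$. Indeed, by the Tarski--Seidenberg theorem $Z$ is given by sign conditions on finitely many nonzero polynomials over $\QQ(A)$, and none of them vanishes at $t$.
\end{remark}

\subsection{Supports}

Let $B$ be a transcendence basis. For finite $s\subseteq B$ put
\[F_s=\acl(s),\qquad C_s=F_s+iF_s.\]
The field $C_s$ is algebraically closed and closed under complex conjugation, and it inherits a canonical enumeration from $F_s$. We have $F_s\cap F_t=F_{s\cap t}$. So each $z\in\CC$ belongs to $C_s$ for a least finite $s\subseteq B$, its \emph{support} $\supp(z)$.

\begin{lemma}\label{special}
Let $s\subseteq B$ be finite, let $x_1,\dots,x_n\in F_s$, and let $P$ be a polynomial over $\QQ$ with $P(x_1,\dots,x_n)=0$. Let $\bar s\in\RR^s$ be the tuple $(b)_{b\in s}$. There are continuous real functions $\xi_1,\dots,\xi_n$ on a neighbourhood $O$ of $\bar s$ such that $\xi_j(\bar s)=x_j$ and, for all $y\in O$,
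\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\xi_j(y)$ depends only on $(y_b: b\in\supp(x_j))$ and is algebraic over these numbers;
\item $P(\xi_1(y),\dots,\xi_n(y))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $x_j$ is a simple root of a polynomial with coefficients in $\ZZ[\supp(x_j)]$. Choose a closed rational interval which has $x_j$ in its interior and contains no other root. If each $b$ is replaced by a nearby $y_b$, the new polynomial has exactly one root $\xi_j(y)$ in this interval, and this root depends continuously on $y$. The set of $y$ for which these roots exist, are unique and satisfy (2) is semialgebraic over $\QQ$. Now apply Remark \ref{semi}.
\end{proof}

The first application may well be folklore.

\begin{proposition}\label{hamel}
If there is a transcendence basis, then there is a Hamel basis.
\end{proposition}

\begin{proof}
Let $V_s=\sum_{t\subsetneq s}F_t$. Run through the canonical enumeration of $F_s$, and put an element into $H_s$ if it is not in the span of $V_s$ and the earlier elements. By induction on $|s|$, the span of $\bigcup_t H_t$ contains $F_s$. So this span is $\RR$.

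Suppose $x_1+\dots+x_n=0$, where $0\neq x_j\in\Span(H_{s_j})$ and the $s_j$ are distinct. We may assume that $s_1$ is maximal among them, so that $s_1\cap s_j\subsetneq s_1$ for $j>1$. Apply Lemma \ref{special} with $s=\bigcup_js_j$. Take $y\in O$ with $y_b=b$ for $b\in s_1$ and $y_b\in\QQ$ otherwise. Then $\xi_1(y)=x_1$, and $\xi_j(y)\in F_{s_1\cap s_j}$ for $j>1$. Hence $x_1\in V_{s_1}$, contrary to the choice of $H_{s_1}$.
\end{proof}

\begin{lemma}\label{nested}
If $z,w\in\CC$ and $|z-w|^2\in\QQ$, then $\supp(z)\subseteq\supp(w)$ or $\supp(w)\subseteq\supp(z)$.
\end{lemma}

\begin{proof}
Otherwise take $b\in\supp(z)\setminus\supp(w)$ and $c\in\supp(w)\setminus\supp(z)$. Apply Lemma \ref{special} to the real and imaginary parts of $z$ and $w$. Replacing $b$ by a nearby rational $q$ moves $z$ to a point $z_q$ and does not affect $w$. Replacing $c$ by a nearby rational $r$ moves $w$ to a point $w_r$ and does not affect $z$. Thus $|z_q-w_r|=|z-w|$ for all such $q,r$.

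We have $z_q\to z$ as $q\to b$, and $z_q\ne z$ because $b\notin\supp(z_q)$. So there are infinitely many points $z_q$, and likewise infinitely many points $w_r$. This is impossible, as two circles with different centres share at most two points.
\end{proof}

\section{Mazurkiewicz sets and partitions of space}

\begin{definition}
A \emph{filtration} is a sequence $\langle (K_n,b_n):n<\w\rangle$ such that $K_0\subseteq K_1\subseteq\cdots$ are subfields of $\RR$ with union $\RR$, $\acl(K_n)=K_n$, and $b_n\in K_{n+1}\setminus K_n$.
\end{definition}

\begin{lemma}\label{filtration}
If there is a transcendence basis, then there is a filtration.
\end{lemma}

\begin{proof}
By diagonalizing against canonical enumerations we get an infinite algebraically independent sequence of reals. The supports of its terms are finite sets of reals, so their union is countable. It is also infinite; list it without repetition as $\{b_n:n<\w\}$. Put $K_n=\acl(B\setminus\{b_j:j\geq n\})$.
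\end{proof}

A transfinite recursion uses a new transcendental for each requirement. The next lemma shows that finitely many transcendentals can serve all the requirements in $K_n$ at once.

\begin{lemma}\label{vandermonde}
Suppose there is a filtration, and let $m,d,k\geq1$. After passing to a subsequence of the fields $K_n$, there is a sequence of maps $t_n:K_n^m\to K_{n+1}^d$ with the following property. If $r\leq k$ and $a_0,\dots,a_r\in K_n^m$ are distinct, then $(t_n(a_0),\dots,t_n(a_r))$ is generic over $K_n$.
\end{lemma}

\begin{proof}
Let $N$ be the number of pairs $(j,\mu)$, where $j<d$ and $\mu\in\w^m$ is a multi-index with $|\mu|\leq k$. Replace $K_n$ by $K_{nN}$. The numbers $b_{nN},\dots,b_{nN+N-1}$ now lie in $K_{n+1}$ and are algebraically independent over $K_n$. Rename them $b_{n,j,\mu}$ and put
\[t_n(a)=\Big(\sum_{|\mu|\leq k}b_{n,j,\mu}\,a^\mu\Big)_{j<d}.\]
For each $l\le r$, some product of $r$ affine functions over $K_n$ vanishes at all of $a_0,\dots,a_r$ except $a_l$. So the vectors $(a_l^\mu)_\mu$, $l\leq r$, are linearly independent over $K_n$. The coordinates of $t_n(a_0),\dots,t_n(a_r)$ are therefore linearly independent linear forms over $K_n$ in the $b_{n,j,\mu}$. Hence they are algebraically independent over $K_n$.
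\end{proof}

\begin{definition}\label{problem}
Let $k\geq1$. An \emph{incidence problem of order $k$} consists of a set $\mathcal T\subseteq\RR^m$ of \emph{tasks}, a set $\mathcal O\subseteq\RR^e$ of \emph{objects}, a relation ``the object $x$ \emph{meets} the task $a$'', and a function $c$. To each task $a$ and each $t\in\RR^d$ generic over $a$, this function assigns an object $c(a,t)$ which meets $a$ and has coordinates in $\acl(a,t)$. We require:
\begin{enumerate}[label=(\alph*)]
\item if $x$ is an object and $t$ is generic over $(a,x)$, then $c(a,t)\neq x$;
\item if $a'\neq a$ is a task and $t$ is generic over $(a,a')$, then $c(a,t)$ does not meet $a'$;
\item if $x_1,\dots,x_k$ are distinct objects and $t$ is generic over $(a,x_1,\dots,x_k)$, then no task other than $a$ is met by all of $c(a,t),x_1,\dots,x_k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{incidence}
Suppose there is a filtration. For every incidence problem of order $k$ and every function $q:\mathcal T\to\{k,k+1,\dots\}\cup\{\aleph_0\}$, there is $X\subseteq\mathcal O$ such that each task $a$ is met by exactly $q(a)$ members of $X$.
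\end{theorem}

\begin{proof}
Take $K_n$ and $t_n$ as in Lemma \ref{vandermonde}. Let $X_0=\varnothing$ and
\[X_{n+1}=X_n\cup\{c(a,t_n(a)): a\in\mathcal T\cap K_n^m\text{ is met by fewer than $q(a)$ members of }X_n\}.\]
Then $X_n\subseteq K_n^e$. Put $X=\bigcup_nX_n$. Fix a task $a$, and let $n_0$ be least with $a\in K_{n_0}^m$.

We first show that at most $k$ members of $X_{n_0}$ meet $a$. Suppose that $x_0,\dots,x_k$ are distinct such members, and let $n<n_0$ be least such that they all lie in $X_{n+1}$. We may assume $x_0=c(a_0,t_n(a_0))$ with $a_0\in K_n^m$; in particular $a_0\ne a$. Every other $x_l$ either lies in $K_n^e$ or equals $c(a_l,t_n(a_l))$ for some $a_l\in K_n^m$. The tasks $a_l$ which occur, including $a_0$, are distinct because the objects are. By Lemma \ref{vandermonde}, $t_n(a_0)$ is generic over $(a_0,x_1,\dots,x_k)$. This contradicts (c).

Now let $n\geq n_0$. By (b), no object added at step $n$ for another task meets $a$. By (a), $c(a,t_n(a))\notin X_n$. So from step $n_0$ on, the number of objects meeting $a$ grows by one at each step at which it is below $q(a)$, and does not grow otherwise. It starts at a value $\leq k\le q(a)$, so it ends at $q(a)$.
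\end{proof}

\begin{corollary}\label{examples}
Suppose there is a filtration.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Let $n\geq2$, and let a cardinal $2\leq q(\ell)\leq\aleph_0$ be given for each line $\ell\subseteq\RR^n$. Some subset of $\RR^n$ has exactly $q(\ell)$ points on each line $\ell$.
\item Some subset of $\RR^2$ has exactly three points on each circle.
\item $\RR^3$ can be partitioned into unit circles.
\item $\RR^3$ can be partitioned into lines so that each direction occurs exactly once.
\end{enumerate}
\end{corollary}

\begin{proof}
Give each line, circle and projective point a unique code in some $\RR^m$, semialgebraically over $\QQ$.

(1), (2). The objects are points. The tasks are lines, with $k=2$, or circles, with $k=3$. Let $c(a,t)$, $t\in\RR$, be an affine parametrization of the line $a$, or the usual rational parametrization of the circle $a$, with coefficients chosen canonically in $\acl(a)$. Then $t$ is algebraic over $(a,c(a,t))$, which gives (a). Two different tasks $a,a'$ have finitely many common points, all with coordinates in $\acl(a,a')$, which gives (b). A task through $k$ distinct points is determined by them, so its code is algebraic over them. Thus (c) follows from (b).

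(3). The tasks are points, the objects are unit circles, and $k=q=1$. Fix a unit circle $\Gamma$ through the origin, defined over $\QQ$. Let $\rho:\RR^3\to{\rm SO}(3)$ be the Cayley parametrization, a rational diffeomorphism onto an open set. Put $c(a,t)=a+\rho(t)\Gamma$.

Let $a'\neq a$. At most two $y\in\Gamma$ satisfy $|y|=|a'-a|$, and the rotations sending such a $y$ to $a'-a$ form a circle. So $\{t:a'\in c(a,t)\}$ has dimension at most $1$. Letting $a'$ vary over a circle $x$, we see that the set of $t$ for which $c(a,t)$ intersects $x\setminus\{a\}$ has dimension at most $2$. By Remark \ref{semi}, a generic $t$ lies in neither set. This gives (a), (b) and (c).

(4). The tasks are the points of projective $3$-space. The objects are the lines of $\RR^3$, each with its point at infinity, and $k=q=1$. Let $c(a,t)$ be the line through $a$ and $t\in\RR^3$. The $t$ for which it contains a given $a'\ne a$ lie on a line. The $t$ for which it intersects a given object outside $a$ lie in a plane. Conclude as in (3).
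\end{proof}

\section{Partial Steinhaus sets in a rational plane}

\subsection{Extending finite selectors}

For a Gaussian prime $\pi$, let $v_\pi$ be the $\pi$-adic valuation on $\QQ(i)$. Note that $v_\pi(|x|^2)=v_\pi(x)+v_{\bar\pi}(x)$.

\begin{definition}
Let $0\neq\alpha\in\ZZ[i]$. An \emph{$\alpha$-selector} is a partial Steinhaus set $P\subseteq\alpha^{-1}\ZZ[i]$ which meets every coset of $\ZZ[i]$ in $\alpha^{-1}\ZZ[i]$.
\end{definition}

\begin{remark}\label{move}
If $\delta\in\alpha^{-1}\ZZ[i]$ and $\gamma\in|\alpha|^2\ZZ[i]$, then $|\delta+\gamma|^2-|\delta|^2\in\ZZ$. So an $\alpha$-selector remains one when its points are moved, independently of each other, by elements of $|\alpha|^2\ZZ[i]$.
\end{remark}

The following is a form of the extension lemma of \cite{jm}.

\begin{lemma}\label{extend}
If $\pi$ is a Gaussian prime, then every $\alpha$-selector $P$ is contained in an $\alpha\pi$-selector.
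\end{lemma}

\begin{proof}
We take $P+R$, where $R\ni0$ is a set of representatives for $(\alpha\pi)^{-1}\ZZ[i]/\alpha^{-1}\ZZ[i]$. This set meets all the required cosets. It remains to choose $R$ so that points from different translates of $P$ never have integer squared distance.

Suppose first that $\bar\pi$ is an associate of $\pi$. The difference $x$ of two such points has $v_\pi(x)<0$, so $v_\pi(|x|^2)=2v_\pi(x)<0$. Hence any $R$ works.

Otherwise $\ell=\pi\bar\pi$ is a rational prime. Let $a=v_\pi(\alpha)$, let $M$ be the part of $|\alpha|^2$ prime to $\ell$, and put
\[\tau=M\,\frac{\bar\pi^{\,a}}{\pi^{a+1}},\qquad R=\{0,\tau,\dots,(\ell-1)\tau\}.\]
The quotient group has order $\ell$ and $v_\pi(\tau)=-a-1$, so $R$ is a set of representatives. Suppose $|\delta+m\tau|^2\in\ZZ$, where $\delta\in P-P$ and $0<|m|<\ell$.

Since $v_\pi(\delta)\geq-a$, we have $v_\pi(\delta+m\tau)=-a-1$. Hence $v_{\bar\pi}(\delta+m\tau)\geq a+1$. But $v_{\bar\pi}(m\tau)=a$, so $v_{\bar\pi}(\delta)=a$. In particular $\delta\neq0$ and $v_\pi(|\delta|^2)\geq0$.

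Next, $M\delta$ and $\tau/M$ lie in $\ZZ[i][1/\ell]$. Therefore $|\delta+m\tau|^2-|\delta|^2\in\ZZ[1/\ell]$, and so $|\delta|^2\in\ZZ[1/\ell]$. Together with $v_\pi(|\delta|^2)\geq0$ this gives $|\delta|^2\in\ZZ$. As $\delta\ne0$, this contradicts the assumption on $P$.
\end{proof}

Fix $\alpha_0=1$ and $\alpha_{n+1}=\alpha_n\pi_n$, where every Gaussian prime occurs infinitely often among the $\pi_n$. Then $\bigcup_n\alpha_n^{-1}\ZZ[i]=\QQ(i)$.

\subsection{Rational planes}

A \emph{rational plane} is a set $\Pi=u\QQ(i)+v$ with $|u|=1$. We call $p\mapsto up+v$ a \emph{chart} of $\Pi$. Every lattice lies in a rational plane, and squared distances within a rational plane are rational.

Two different rational planes share at most one point. For if $z\neq z'$ lie both in $u\QQ(i)+v$ and in $u'\QQ(i)+v'$, then both planes equal $z+(z'-z)\QQ(i)$.

The next two lemmas are known; see \cite{jm} and \cite{kom}.

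\begin{lemma}\label{count}
Let $\varphi$ be a chart of $\Pi$, and let $S$ be a partial Steinhaus set which meets $\varphi[p+\ZZ[i]]$ for every $p\in\QQ(i)$. Then $S$ meets every lattice contained in $\Pi$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is the identity. Let $u\ZZ[i]+v\subseteq\QQ(i)$ be a lattice, and choose an integer $e>0$ with $eu\in\ZZ[i]$. The set $v+e^{-1}\ZZ[i]$ consists of $e^2$ cosets of $\ZZ[i]$, so it contains $e^2$ points of $S$. It also consists of $e^2$ cosets of $u\ZZ[i]$. Each of these contains at most one point of $S$, and hence exactly one.
\end{proof}

\begin{lemma}\label{line}
If $w\notin\Pi$, then $\{z\in\Pi:|z-w|^2\in\QQ\}$ is contained in a line.
\end{lemma}

\begin{proof}
We may assume $\Pi=\QQ^2$. If $z$ and $z'$ are in the set, then the scalar product $(z-z')\cdot w$ is rational. Three noncollinear points in the set would give $w\in\QQ^2$.
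\end{proof}

We need the same conclusion for infinitely many points $w$ at once.

\begin{lemma}\label{linkage}
Let $C\subseteq\CC$ be a countable algebraically closed field which is closed under conjugation, and let $T\subseteq C$ be a partial Steinhaus set. Let $\Pi=u\QQ(i)+v$ be a rational plane such that $u,v$ are not both in $C$. Let $\Lambda$ be a coset of $\ZZ[i]$ in $\QQ(i)$. Then
\[\{p\in\Lambda: |up+v-w|^2\in\QQ\text{ for some }w\in T\setminus\Pi\}\]
is contained in the union of a line and a point.
\end{lemma}

\begin{proof}
Call $(p,w)\in\Lambda\times(T\setminus\Pi)$ \emph{bad} if $|up+v-w|^2\in\QQ$.

\smallskip\noindent\textbf{Case 1.} $u\in C$. Then $v\notin C$. Each bad pair puts $v$ on a circle with centre $w-up\in C$ and rational squared radius. Two such circles with different centres intersect only in points of $C$. So $w-up$ is the same for all bad pairs. Two bad pairs with $p\neq p'$ would give $|w-w'|^2=|p-p'|^2\in\ZZ\setminus\{0\}$, which is impossible in $T$. Hence at most one $p$ occurs.

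\smallskip\noindent\textbf{Case 2.} $u\notin C$. Extend the degree valuation of $C(u)$ to a valuation $\nu$ of $C(u,v,\bar v)$. Chevalley's extension theorem needs no choice here, because the field is countable. Thus $\nu$ is trivial on $C$ and $\nu(u)<0$. For a bad pair $(p,w)$ write
\[A=up+v-w,\qquad \bar A=u^{-1}\bar p+\bar v-\bar w.\]
The product $A\bar A$ is a nonzero rational, so $\nu(\bar A)=-\nu(A)$.

For two bad pairs with $p\neq p'$, the difference $A-A'=u(p-p')-(w-w')$ has negative valuation. So all bad pairs with $\nu(A)\geq0$ have the same $p$.

If $\nu(A)<0$, then $\nu(\bar A)>0$, and therefore $\nu(\bar v-\bar w)>0$. Since $\nu$ is trivial on $C$, at most one $w\in C$ has this property. So all bad pairs with $\nu(A)<0$ have the same $w$. By Lemma \ref{line}, their points $p$ lie on a line.
\end{proof}

\section{The main theorem}

\begin{lemma}\label{steinhaus}
If there is a transcendence basis, then some partial Steinhaus set meets every lattice.
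\end{lemma}

\begin{proof}
Fix a transcendence basis $B$. If $z\ne z'$ are points of $\Pi=u\QQ(i)+v$, then $\QQ(i,z,z')=\QQ(i,u,v)$. So the set
\[\supp(\Pi):=\supp(u)\cup\supp(v)=\supp(z)\cup\supp(z')\]
depends only on $\Pi$. By Lemma \ref{nested}, it equals $\supp(z)$ or $\supp(z')$. Hence
\begin{equation}\label{one}
\text{all points of $\Pi$, with at most one exception, have support $\supp(\Pi)$.}
\end{equation}

By recursion on finite $s\subseteq B$ we define a set $S_s$ of points with support exactly $s$. We ensure that $S_{\leq s}=\bigcup_{t\subseteq s}S_t$ is a partial Steinhaus set which meets every lattice lying in a rational plane of support $s$. Then $S=\bigcup_sS_s$ is as required. It meets every lattice, and by Lemma \ref{nested} two of its points with integer squared distance would lie in a single $S_{\leq s}$.

Fix $s$, and suppose that $S_t$ is defined for all $t\subsetneq s$. By Lemma \ref{nested} again, $T_0=\bigcup_{t\subsetneq s}S_{\leq t}$ is a partial Steinhaus set. Every choice below is a choice of finitely many elements of $C_s$, and we always make the first suitable one according to the canonical enumeration.

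List the rational planes of support $s$, without repetition, as $\Pi_0,\Pi_1,\dots$. We proceed in steps indexed by the pairs $(j,n)\in\w\times\w$. These are arranged in a fixed order of type $\w$ in which $(j,n)$ precedes $(j,n+1)$. Each step adds finitely many points of support $s$, which we call \emph{new}. Let $T$ denote $T_0$ together with the points added so far. At step $(j,0)$ the plane $\Pi_j$ becomes \emph{active} and receives a chart $\varphi_j$. We maintain two conditions.
\begin{enumerate}[label=(\Roman*)]
\item If $(j,n)$ is the last step carried out for $\Pi_j$, then $\varphi_j^{-1}[T\cap\Pi_j]$ is an $\alpha_n$-selector.
\item If two distinct points of $T$ have rational squared distance and one of them is new, then they lie in a common active plane.
\end{enumerate}
Together they imply that $T$ is a partial Steinhaus set.

\begin{claim}\label{start}
A plane $\Pi_j$ which is not yet active contains at most one point of $T$.
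\end{claim}

\begin{proof}
Suppose it contains two. By \eqref{one}, one of them is new. By (II), both lie in an active plane. That plane shares two points with $\Pi_j$, so it equals $\Pi_j$, a contradiction.
\end{proof}

Call a point of $\Pi_j$ \emph{free} if it has support $s$, lies in no active plane other than $\Pi_j$, and has irrational squared distance from every point of $T\setminus\Pi_j$.

\begin{claim}\label{free}
Let $\varphi$ be a chart of $\Pi_j$, let $p\in\QQ(i)$, and let $D$ be a positive integer. Then $\varphi[p+D\ZZ[i]]$ contains a free point.
\end{claim}

\begin{proof}
The first two demands exclude finitely many points. For the third, apply Lemma \ref{line} to each of the finitely many new points outside $\Pi_j$. Apply Lemma \ref{linkage} to $C_t$, $S_{\leq t}$ and the coset $p+\ZZ[i]$, for each of the finitely many $t\subsetneq s$. This is allowed because $\supp(\Pi_j)=s$. Altogether the excluded points of $p+D\ZZ[i]$ lie on finitely many lines, and these cannot cover $p+D\ZZ[i]$.
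\end{proof}

Adding free points of an active plane $\Pi_j$ to $T$ preserves (II), and it preserves (I) for all other planes.

At step $(j,0)$, declare $\Pi_j$ active. If it contains no point of $T$, add a free point of $\Pi_j$. By Claim \ref{start}, $T\cap\Pi_j$ is now a single point. Choose a chart $\varphi_j$ which sends $0$ to this point. Then (I) holds, since $\{0\}$ is a $1$-selector.

At step $(j,n+1)$, use Lemma \ref{extend} to extend $P=\varphi_j^{-1}[T\cap\Pi_j]$ to an $\alpha_{n+1}$-selector $P'$. By Claim \ref{free}, each $p\in P'\setminus P$ can be moved within $p+|\alpha_{n+1}|^2\ZZ[i]$ so that its image under $\varphi_j$ is free. Add these images to $T$. Then (I) holds by Remark \ref{move}.

Let $S_s$ be the set of all new points. Then $S_{\leq s}$ is a partial Steinhaus set, and it meets $\varphi_j[p+\ZZ[i]]$ for all $j$ and all $p\in\QQ(i)$. By Lemma \ref{count}, it meets every lattice in every $\Pi_j$.
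\end{proof}

\begin{theorem}[$\ZF$]\label{main}
Suppose that $\RR$ has a transcendence basis over $\QQ$. Then there are
\begin{enumerate}[label={\upshape(\arabic*)}]
\item a Steinhaus set;
\item a partition of $\RR^3$ into unit circles;
\item a Mazurkiewicz set;
\item a Hamel basis.
\end{enumerate}
Moreover, the conclusions of Theorem \ref{incidence} and Corollary \ref{examples} hold.
\end{theorem}

\begin{proof}
Item (1) follows from Lemma \ref{steinhaus}, and (4) is Proposition \ref{hamel}. Lemma \ref{filtration} provides a filtration, so the rest follows from Theorem \ref{incidence} and Corollary \ref{examples}.
\end{proof}

\section{Models with and without Steinhaus sets}\label{models}

\subsection{The Cohen--Halpern--L\'evy model}

The model $H$ is obtained by adding to $L$ a sequence of $\w$ Cohen reals and keeping the set $A$ of these reals, but not its enumeration. We use three standard facts (see \cite{bswy,fat}). In $H$, the infinite set $A$ has no countably infinite subset. Every real of $H$ lies in $L[a]$ for some finite $a\subseteq A$. The canonical well-orderings of the models $L[a]$ are definable in $H$, uniformly in $a$.

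The next proof adapts the construction of a Hamel basis in \cite{bswy}. Related results on algebraic independence in Cohen extensions appear in \cite{hs} and \cite{fs}.

\begin{theorem}\label{cohen}
In $H$ there is a transcendence basis.
\end{theorem}

\begin{proof}
For finite $a\subseteq A$ let $R_a=\RR\cap L[a]$. Let $D_a$ be the least transcendence basis, in the canonical well-ordering of $L[a]$, of $R_a$ over the field $\QQ(\bigcup_{a'\subsetneq a}R_{a'})$. The set $\bigcup_aD_a$ belongs to $H$. By induction on $|a|$, every element of $R_a$ is algebraic over it.

To prove independence, it suffices to show that $D_a$ is algebraically independent over $\bigcup_{a'\not\supseteq a}R_{a'}$. Indeed, any finitely many $a$ can then be treated in order of size.

Suppose this fails. Then there are a tuple $x$ of distinct elements of $D_a$, reals $y_j\in R_{a_j}$ with $a_j\not\supseteq a$ for $j<n$, and an integer polynomial $P$ such that $P(x,y)=0$, while the polynomial $P(X,y)$ is not zero. Let $c=(c_0,\dots,c_{r-1})$ list $\bigcup_ja_j\setminus a$. As $L[a_j]$ is obtained from $L[a\cap a_j]$ by adding some of these Cohen reals, $y_j=f_j(c)$ for a Borel function $f_j$ coded in $L[a\cap a_j]$. Write $f=(f_j)_{j<n}$. The Borel set
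\[Z=\{c'\in(2^\w)^r: P(x,f(c'))=0\text{ and }P(X,f(c'))\neq0\}\]
is coded in $L[a]$. It contains $c$, which is Cohen generic over $L[a]$. So $Z$ is comeager in some nonempty open set. In a Cohen extension, the ground model reals are nonmeager in every nonempty open set. Hence $Z$ has an element $c'\in L$. Now $f_j(c')\in R_{a\cap a_j}$ and $a\cap a_j\subsetneq a$, so $c'\in Z$ contradicts the choice of $D_a$.
\end{proof}

Horowitz and Shelah \cite{hs} proved, relative to $\ZFC$, the consistency of $\ZF+\DC$ with ``$\RR$ has a transcendence basis but no well-ordering''. Together with Theorems \ref{main} and \ref{cohen}, this gives the following.

\begin{corollary}
All the sets in Theorem \ref{main} exist in $H$. If $\ZFC$ is consistent, then their joint existence is also consistent with $\ZF+\DC+$``$\,\RR$ cannot be well-ordered''.
\end{corollary}

\subsection{A Burstin basis does not suffice}

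Let $\Delta=\{|\gamma|:0\neq\gamma\in\ZZ[i]\}$. Two points whose distance is in $\Delta$ lie in a common lattice. The gaps in $\Delta$ tend to $0$, as the numbers $\sqrt{m^2+j^2}$ with $0\le j\leq\sqrt{2m+1}$ show. Let $S^1$ be the unit circle in $\CC$.

The following lemma is in the spirit of Croft \cite{croft}, and of the proof that a Steinhaus set lacks the Baire property (see \cite{jm,jms}).

\begin{lemma}\label{open}
There is no open set $U\subseteq\CC$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item no two points of $U$ have distance in $\Delta$, and
\item $U$ meets $u\ZZ[i]+v$ for a dense set of $(u,v)\in S^1\times\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $U$ is such a set. It contains a disc, so by (i) it is bounded. By (ii), its compact closure $K$ meets every lattice. The boundary $E$ of $K$ is nonempty, closed and nowhere dense.

Let $x\in E$ and $u\in S^1$. Take points $x_n\notin K$ converging to $x$. Each lattice $x_n+u\ZZ[i]$ meets $K$, so $x+u\gamma\in K$ for some nonzero $\gamma\in\ZZ[i]$. In fact $x+u\gamma\in E$. Otherwise $U$ is dense in a neighbourhood of $x+u\gamma$. The open set $U+u\gamma$ meets this neighbourhood, so it meets $U$, contrary to (i).

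Thus $E\times S^1$ is covered by the countably many closed sets $\{(x,u):x+u\gamma\in E\}$, $\gamma\neq0$. The Baire category theorem, applied to $\{x\}\times S^1$ for one $x\in E$, gives a circular arc $\Gamma\subseteq E$. Applied to $\Gamma\times S^1$, it gives arcs $\Gamma'\subseteq\Gamma$ and $I\subseteq S^1$, and some $\gamma\ne0$, with $\Gamma'+\gamma I\subseteq E$. But a sum of two circular arcs has nonempty interior.
\end{proof}

We use the model of \cite{swy}. Let $\mathbf C$ be the finite support product of $\w_1$ copies of Cohen forcing, and let $G$ be $\mathbf C$-generic over $L$. In $L[G]$, let $\PP$ consist of all linearly independent sets $p\subseteq\RR$ such that $p\in L[x]$ for some real $x$, ordered by reverse inclusion.

Every $\w$-sequence of reals and ordinals in $L[G]$ lies in some $L[G{\upharpoonright}\beta]$ with $\beta<\w_1$, and this model is generated by a real. So $\PP$ is $\w$-closed. Let $h$ be $\PP$-generic over $L[G]$, and put
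\[b=\bigcup h,\qquad W=L(\RR,b)^{L[G][h]}.\]
By \cite[\S4]{bcswy}, if $p\in L[x]$ is linearly independent and $y\notin L[x]$ is a real, then $p$ extends to a Burstin basis of $L[x,y]$. Hence, by density, $b$ is a Burstin basis. Every set in $W$ is definable in $W$ from $b$, a real and ordinals, and $W$ contains all reals of the $\ZFC$ model $L[G][h]$. So $W$ satisfies $\DC$.

The proof below amalgamates conditions from two extensions which are not mutually generic but have no new real in common. This idea is taken from \cite{lz}.

\begin{theorem}\label{nosteinhaus}
The model $W$ satisfies $\ZF+\DC$ and contains a Burstin basis, but it contains no Steinhaus set.
\end{theorem}

\begin{proof}
Say that a statement with parameters in a model $M$ \emph{holds over $M$} if $\mathbf C$ forces it over $M$. By homogeneity, it suffices that it be true in one $\mathbf C$-extension of $M$. If $M'$ is obtained from $M$ by adding countably many Cohen reals, then every $\mathbf C$-extension of $M'$ is a $\mathbf C$-extension of $M$. As usual, the generic objects used below are taken in a large collapse extension.

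Suppose $W$ contains a Steinhaus set. It is definable in $W$ from $b$, ordinals and a real $r$. Write $\dot S$ for this definition, read in the forcing language of $\PP$. Some $p\in h$ forces that $\dot S$ is a Steinhaus set. Choose $\beta<\w_1$ such that $M=L[G{\upharpoonright}\beta]$ contains $p$ and $r$. In $M$, extend $p$ to a Hamel basis $p_0$ of $\RR\cap M$. Then ``$p_0$ forces that $\dot S$ is a Steinhaus set'' holds over $M$.

Let $z\in\CC$ be Cohen generic over $M$. Call $z$ \emph{possible} if ``some $q\leq p_0$ forces $z\in\dot S$'' holds over $M[z]$. By the forcing theorem there is an open set $U$, coded in $M$, such that a Cohen generic $z$ is possible if and only if $z\in U$. We show that in $M$ the set $U$ has both properties of Lemma \ref{open}, which is a contradiction.

For (ii), let $O\subseteq S^1\times\CC$ be a nonempty open set coded in $M$, and let $(u,v)\in O$ be Cohen generic over $M$. In a $\mathbf C$-extension of $M[u,v]$ there are $\gamma\in\ZZ[i]$ and $q\leq p_0$ such that $q$ forces the point $z=u\gamma+v$ into $\dot S$. The pair $(u,z)$ is also Cohen generic over $M$, and $M[u,v]=M[z][u]$. So $z$ is possible, and $z\in U$. Thus the open set $\{(u,v)\in O:u\gamma+v\in U\}$ is nonempty, and this is also true in $M$.

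For (i), suppose that two points of $U$ have distance $\rho\in\Delta$. Take $(z,u)\in\CC\times S^1$ Cohen generic over $M$ such that $z$ and $z'=z+\rho u$ lie in $U$. The pair $(z',u)$ is Cohen generic too, so $z$ and $z'$ are both possible.

\begin{claim}\label{meet}
Every real in $M[z]\cap M[z']$ belongs to $M$.
\end{claim}

\begin{proof}
Write such a real as $y=f(z)=g(z')$, with Borel functions $f,g$ coded in $M$. The equation $f(z'-\rho u)=g(z')$ remains true for all Cohen generic pairs in a neighbourhood of $(z',u)$. Take $u^*$ close to $u$ and Cohen generic over $M[z',u]$, and put $z^*=z'-\rho u^*$. Then $f(z^*)=y$. The map $(z',u,u^*)\mapsto(z,z^*)$ is a local diffeomorphism wherever $u^*\neq\pm u$. So $(z,z^*)\in\CC^2$ is Cohen generic over $M$, and $y\in M[z]\cap M[z^*]=M$.
\end{proof}

Let $G_0,G_1$ be mutually $\mathbf C$-generic over $M[z,u]$. In $M[z][G_0]$ some $q_0\leq p_0$ forces $z\in\dot S$, and in $M[z'][G_1]$ some $q_1\leq p_0$ forces $z'\in\dot S$. Choose $\eta<\w_1$ such that
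\[q_0\in N_0:=M[z][G_0{\upharpoonright}\eta],\qquad q_1\in N_1:=M[z'][G_1{\upharpoonright}\eta].\]
The two forcing statements hold over $N_0$ and $N_1$, respectively. The model $N=M[z,u][G_0][G_1]$ is a $\mathbf C$-extension of both $N_0$ and $N_1$. So both statements are true in $N$.

By mutual genericity, a real in $N_0\cap N_1$ lies in $M[z,u]$, and then in both $M[z]$ and $M[z']$. By Claim \ref{meet} it lies in $M$, and hence in $\Span(p_0)$.

It follows that $q_0\cup q_1$ is linearly independent. Otherwise a nontrivial linear combination of elements of $q_1\setminus q_0$ would lie in $\Span(q_0)$. It would then lie in $N_0\cap N_1$, and so in $\Span(p_0)$. Since $p_0\subseteq q_0\cap q_1$, this contradicts the independence of $q_1$.

So in $N$ the set $q_0\cup q_1$ is a condition below $p_0$ which forces both $z$ and $z'$ into $\dot S$. But $z$ and $z'$ are distinct points of one lattice. This contradiction proves (i).
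\end{proof}

\section{Further remarks}

By Proposition \ref{hamel} and Theorems \ref{main} and \ref{nosteinhaus}, the existence of a transcendence basis is strictly stronger over $\ZF+\DC$ than the existence of a Hamel basis. No large cardinal is needed for this separation.

Theorem \ref{main} says nothing about Bernstein, Luzin or Sierpi\'nski sets, whose definitions are not algebraic. Schilhan \cite{sch} obtains these three together with a transcendence basis in a model where $\RR$ cannot be well-ordered. By Theorem \ref{main}, that model also has a Steinhaus set and a partition of $\RR^3$ into unit circles.

The hypothesis of Theorem \ref{incidence} fails if $\DC$ holds and every set of reals is Lebesgue measurable, because a measurable proper subfield of $\RR$ is null. So our method cannot remove choice altogether from the theorems of Mazurkiewicz and of Conway and Croft. We do not know whether a Hamel basis suffices for either of them.

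\end{document}
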